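\documentclass[12pt,a4paper,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cosec{\operatorname{cosec}}
\def\loc{\operatorname{loc}}
\def\mon{\operatorname{mon}}
\def\Sign{\operatorname{Sign}}
\def\Diff{\operatorname{Diff}}
\def\Hom{\operatorname{Hom}}
\def\M{\mathcal{M}}
\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}

\begin{document}
\title{Local signatures for fibrations of an arbitrary branched covering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be a finite branched covering, regular or not, of a closed surface of genus $h$. We prove that the signature of fibrations whose general fibers are isomorphic to $p$ localizes if and only if $h\le1$, or $h=2$ and $p$ is unbranched. In these cases we give formulas for a local signature and for a Meyer function on the whole symmetric mapping class group. We solve the same problem for the signature with coefficients in any virtual representation of a deck group. For $h=0$ we show that the local signatures of Furuta and Sato agree.
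\end{abstract}

\section{Introduction}
Let $f:E\to B$ be a smooth map from a closed oriented 4-manifold onto a closed oriented surface, and suppose that $f$ is an oriented surface bundle outside a finite set $\{b_l\}_{l=1}^n$. Write $(f_l,E_l,\Delta_l)$ for its restriction to a small disk around $b_l$. The signature is said to \emph{localize} on a class of such fibrations if there is a function $\sigma_{\loc}$ of fiber germs such that
\begin{equation}\label{eq:loc}
\Sign E=\sum_{l=1}^n\sigma_{\loc}(f_l,E_l,\Delta_l)
\end{equation}
for every member of the class. Such a function is a \emph{local signature}. Local signatures come from \emph{Meyer functions}, that is, cobounding functions of Meyer's signature cocycle \cite{Meyer} on the monodromy group. See Kuno \cite{Kuno} for a survey.

Matsumoto \cite{Mat1,Mat2} found local signatures in genus 1 and 2, and Endo \cite{Endo} found one for hyperelliptic fibrations. Furuta \cite{Furuta} used a connection to treat fibrations whose general fiber is a branched covering of the sphere. For a regular covering of the sphere whose deck group acts on all of $E$, Sato \cite[Theorem 1.1]{Sato} expressed a local signature by the fixed point data of the action. He derived a Meyer function on a subgroup $\M_{\mon}(p)$ of the symmetric mapping class group, and he left open whether his local signature is the same as Furuta's. For cyclic coverings of the sphere, the eigenspace parts of the cocycle were studied by Gambaudo--Ghys \cite{GG} and Calegari--Monden--Sato \cite{CMS}. Enokizono \cite{En1,En2} obtained local signatures for holomorphic primitive cyclic coverings of ruled and elliptic surfaces. In the other direction, the bundles of Kodaira \cite{Kodaira} and Atiyah \cite{Atiyah} show that the signature does not localize for certain cyclic coverings of surfaces of higher genus.

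In this paper we decide the question for every branched covering. We combine Sato's use of the $G$-signature theorem and of Furuta's multi-section with the way in which Atiyah and Singer \cite[\S7]{AS} define invariants of group actions on odd-dimensional manifolds. The fixed point formula is applied to an auxiliary manifold bounded by a multiple of $\partial E_l$, so the covering need not extend over the singular fibers. The underlying formula for closed bundles is classical; see Hirzebruch \cite{Hirz}, and also Jarvis--Kimura \cite{JK} and Tshishiku \cite{Tsh}.

Section \ref{sec:fib} defines the fibrations, and Section \ref{sec:euler} introduces framings, relative normal Euler numbers and the auxiliary manifolds. In Section \ref{sec:meyer} we construct the Meyer function and the local signature. In Section \ref{sec:neg} we show that they do not exist in the remaining cases. Section \ref{sec:furuta} contains the comparison with Furuta's construction, and Section \ref{sec:values} computes values.

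Let $p:\Sigma_g\to\Sigma_h$ be a branched covering of degree $d$ with $m$ branch points. We assume $2h-2+m>0$ throughout; otherwise $g\le1$ and localization is classical. The boundary $Y=\partial E$ of a fiber germ is a branched covering of a $\Sigma_h$-bundle $\bar Y$ over a circle. For some $N\ge1$, the union of $N$ copies of $Y\to\bar Y$ bounds a covering $X\to\bar X$ of compact oriented 4-manifolds branched along an oriented surface (Lemma \ref{lem:fill}). For a component $S$ of the ramification locus in $X$, let $r_S$ be its ramification index and $e(S)\in\Q$ its relative normal Euler number (Section \ref{sec:euler}). Let $\phi_1$ and $\phi_2$ be Meyer's functions of genus 1 and 2, and put $\phi_h=0$ for all other $h$.

\begin{theorem}\label{thm:main}
The signature of fibrations of the covering $p$ localizes if and only if $h\le1$ or $(h,m)=(2,0)$. In these cases
\begin{equation}\label{eq:main}
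\phi_p(Y)=d\,\phi_h(\bar Y)+\frac1N\Big(d\Sign\bar X-\Sign X-\sum_S\frac{r_S^2-1}{3}\,e(S)\Big)
\end{equation}
is independent of $N$ and $X$. It is a Meyer function on the whole symmetric mapping class group, and
\[
\sigma_{\loc}(f,E,\Delta)=\Sign E+\phi_p(\partial E)
\]
is a local signature. In every other case there is a holomorphic fibration of $p$ with no singular fibers and with positive signature.
\end{theorem}

We deduce this from an equivariant statement. Let $p$ be a regular covering with deck group $G$, and let $x_1,\dots,x_m\in G$ be its monodromies around the branch points. Let $V$ be a virtual complex representation of $G$ with character $\chi_V$. For a $G$-manifold $E$, write $\Sign_VE$ for the signature of the Hermitian intersection form on $(H_2(E;\C)\otimes V)^G$, extended additively in $V$. For $x\in G$ put
\[
c_V(x)=\sum 2\lambda(1-\lambda),
\]
where $e^{2\pi\sqrt{-1}\lambda}$, $0\le\lambda<1$, runs over the eigenvalues of $x$ on $V$ with their virtual multiplicities. Consider the condition
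\[
(*)\quad h\le1,\quad\text{or}\quad
\big[\,c_V(x_1)=\dots=c_V(x_m)=0\ \text{ and }\ (h=2\text{ or }\dim V=0)\,\big].
\]
For $t\ne1$ in $G$ set
\begin{equation}\label{eq:L}
L(t,E)=\sum_{S}e(S)\cosec^2\frac{\theta_S}{2}-\sum_{P}\cot\frac{\theta_P}{2}\cot\frac{\theta'_P}{2}.
\end{equation}
Here $S$ and $P$ run over the fixed surfaces and the isolated fixed points of $t$, and $\theta_S,\theta_P,\theta_P'$ are the rotation angles of $t$ there.

\begin{theorem}\label{thm:equiv}
The invariant $\Sign_V$ localizes on equivariant fibrations of $p$ if and only if $(*)$ holds. In that case a local signature is
\begin{align*}
\sigma_V(f,E,\Delta)={}&\dim V\,\big(\Sign(E/G)+\phi_h(\bar Y)\big)\\
&+\frac1{|G|}\sum_{t\ne1}\big(\chi_V(t)-\dim V\big)L(t,E).
\end{align*}
Moreover $\sigma_V(f,E,\Delta)=\Sign_VE+\phi_V(\partial E)$ for a rational Meyer function $\phi_V$ defined on the whole symmetric mapping class group.
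\end{theorem}

Sato's theorem is the case $h=0$, $V=\C[G]$. The next result answers his question. His account of Furuta's construction fixes the multi-section along the branch locus but does not write out the rest of the connection. We therefore give a full definition in Section \ref{sec:furuta}, and the theorem refers to that definition.

\begin{theorem}\label{thm:furuta}
For $h=0$, the local signature of Theorem \ref{thm:main} equals Furuta's on every fiber germ. Sato's local signature equals both wherever it is defined.
\end{theorem}

For pseudo-periodic monodromies, which include those of all holomorphic germs, no auxiliary manifold is needed. Let $\gamma$ be a simple closed curve in $\Sigma_h$ avoiding the branch points. Let $r_\gamma$ be the order of the monodromy of $p$ along $\gamma$, and let $\hat T_\gamma$ be the product of the right-handed Dehn twists along the components of $p^{-1}(\gamma)$.

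\begin{proposition}\label{prop:values}
Assume $(*)$, and suppose that $\varphi^N=\prod_\gamma\hat T_\gamma^{-n_\gamma}$ for disjoint curves $\gamma$ and integers $n_\gamma$ and $N\ge1$. Then
\[
N\phi_V(\varphi)=\sum_\gamma n_\gamma r_\gamma w_V(\gamma)-\Sign_VQ+\sum_{k=1}^{N-1}\tau_V(\varphi,\varphi^k).
\]
Here $w_V(\gamma)$ is the rational number \eqref{eq:w}, $\tau_V$ is the Meyer cocycle with coefficients in $V$, and $Q$ is the form on the first homology of the fiber given by $Q(u,v)=\sum_\gamma n_\gamma\sum_{c\subset p^{-1}(\gamma)}(u\cdot c)\overline{(v\cdot c)}$.
\end{proposition}

By Lemma \ref{lem:order}, this also computes $\phi_p$ for coverings that are not regular.

\section{Fibrations of a branched covering}\label{sec:fib}
We write $-Y$ for $Y$ with the opposite orientation, and $NY$ for $N$ disjoint copies of $Y$. A \emph{branched covering} of manifolds is locally of the form $(z,w)\mapsto(z^r,w)$, and its branch locus is a properly embedded submanifold of codimension 2.

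Let $p:\Sigma\to\Sigma_h$ be a branched covering of closed oriented surfaces with branch set $A=\{a_1,\dots,a_m\}$. Fix disjoint coordinate disks around the $a_i$, and coordinates above them in which $p$ is $z\mapsto z^r$. Let $\mathcal D\subset\Diff_+\Sigma_h$ be the group of diffeomorphisms which permute these disks by rotations. It is homotopy equivalent to $\Diff_+(\Sigma_h,A)$, so its components are contractible \cite{EE,ES}. Put $\M_h^m=\pi_0\mathcal D$. Let $D(p)$ be the group of diffeomorphisms of $\Sigma$ which cover an element of $\mathcal D$, and put $\M(p)=\pi_0D(p)$.

\begin{definition}
A \emph{$p$-bundle} is a $\Sigma$-bundle with structure group $D(p)$. A \emph{fibration of $p$} is a smooth surjection $f:E\to B$ of compact oriented manifolds of dimensions 4 and 2, with $\partial E=f^{-1}(\partial B)$, together with a $p$-bundle structure over the complement of a finite set $\{b_l\}$ of interior points. A \emph{fiber germ} is the germ of a fibration at some $b_l$, up to orientation-preserving isomorphisms which respect the $p$-bundle structure.
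\end{definition}

A $p$-bundle $E\to B$ comes with a branched covering $q:E\to\bar E$ onto a $\Sigma_h$-bundle. We write $\bar J\subset\bar E$ for the branch locus and $J=q^{-1}(\bar J)$. We write $T$ and $\bar T$ for the tangent bundles along the fibers of $E$ and $\bar E$.

We call $p$ a \emph{$G$-covering} if it is the quotient map of an orientation-preserving action of a finite group $G$ which is free outside $p^{-1}(A)$. We allow $\Sigma$ to be disconnected here, and Theorem \ref{thm:equiv} holds in this generality. Let $C(p)$ be the centralizer of $G$ in $D(p)$, and put $\M_G(p)=\pi_0C(p)$. We call both $\M(p)$ and $\M_G(p)$ symmetric mapping class groups.

\begin{definition}
A $p$-bundle is \emph{equivariant} if its structure group is $C(p)$. A fibration of $p$ is \emph{equivariant} if its $p$-bundle part is equivariant, the $G$-action extends smoothly to $E$, and no $t\ne1$ fixes a component of $E$ pointwise. Germs of such fibrations are taken up to equivariant isomorphism.
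\end{definition}

By the uniqueness of equivariant tubular neighborhoods, $C(p)$ is homotopy equivalent to the centralizer of $G$ in $\Diff_+\Sigma$. Hence Sato's fibrations in the broad sense are fibrations of $p$, and those in the narrow sense are the equivariant ones.

There are only finitely many $G$-coverings of $\Sigma_h-A$. So $C(p)$ is a finite covering of an open subgroup of finite index in $\mathcal D$. Thus equivariant $p$-bundles are classified by their monodromy, and $\M_G(p)\to\M_h^m$ has finite kernel and image of finite index. We follow the convention of \cite{Sato}, in which the monodromy around a Lefschetz critical value is the inverse of a right-handed Dehn twist.

For a compact oriented 4-manifold $X$ with an orientation-preserving $G$-action, let $\Sign(t,X)$ be the $G$-signature of $t\in G$. Then
\begin{equation}\label{eq:char}
\Sign_VX=\frac1{|G|}\sum_{t\in G}\chi_V(t)\Sign(t,X),\qquad \Sign_{\C[G/H]}X=\Sign(X/H).
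\end{equation}
These numbers satisfy Novikov additivity \cite[\S7]{AS}. The following standard device reduces arbitrary coverings to $G$-coverings.

\begin{lemma}\label{lem:order}
Let $G$ be the symmetric group of degree $d$, and let $V=\C^d$ be its permutation representation. Every branched covering $X\to\bar X$ of degree $d$ determines a branched $G$-covering $\tilde X\to\bar X$ with the same branch locus. In dimension 4 we have $\Sign_V\tilde X=\Sign X$. If $\tilde p$ is obtained in this way from $p$, then $C(\tilde p)=D(p)$.
\end{lemma}

\begin{proof}
Outside the branch locus let $\tilde X$ be the bundle of orderings of the fibers, and fill in disks along the branch locus. Then $X=\tilde X/H$, where $H$ is the stabilizer of a letter, and \eqref{eq:char} gives the signature. An automorphism of $p$ acts on orderings and commutes with $G$. Conversely, an equivariant automorphism of $\tilde p$ descends to the quotient by $H$.
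\end{proof}

\section{The relative normal Euler number}\label{sec:euler}
In this section $p$ is a $G$-covering.

\subsection{Framings}
A \emph{framing} of a $p$-bundle is a nowhere zero section $\bar s$ of $\bar T^{\otimes k}|_{\bar J}$, for some $k\ge1$. Along a component of $J$ with ramification index $r$ we have $T^{\otimes r}\cong q^*\bar T$. So $\bar s$ gives a section $s$ of $T^{\otimes rk}$ there.

\begin{lemma}\label{lem:frame}
If $h\le1$, every $p$-bundle has a canonical framing. It is defined up to homotopy and is compatible with restriction of the base.
\end{lemma}

\begin{proof}
Choose a fiberwise complex structure on $\bar E$. The space of such choices is contractible.

For $h=0$ we use Furuta's section \cite{Furuta}, in the form given in \cite[\S4]{Sato}. Let $z$ be an affine coordinate on a fiber. The M\"obius map which sends $0,1,\infty$ to $a_i,a_j,a_l$ sends the unit vector at $0$ to
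\begin{equation}\label{eq:vec}
v(a_i;a_j,a_l)=\frac{(a_i-a_j)(a_l-a_i)}{a_j-a_l}\,\frac{\partial}{\partial z}.
\end{equation}
Let $\bar s(a_i)$ be the tensor product of these vectors over all ordered pairs of distinct indices $j,l\ne i$. Here $k=(m-1)(m-2)$.

For $h=1$, write a fiber as $\C/\Lambda$. The discriminant $\mathrm{Disc}(\Lambda)$ is nonzero and homogeneous of degree $-12$ in $\Lambda$. Hence $\mathrm{Disc}(\Lambda)^{-1}(\partial/\partial z)^{\otimes12}$ does not depend on the uniformization. Let $\bar s$ be its restriction to $\bar J$.
\end{proof}

Let $Y$ be an equivariant $p$-bundle over a closed oriented 1-manifold. We give it the canonical framing if $h\le1$, and any framing if $h\ge2$.

\begin{definition}
A \emph{filling} of $Y$ of multiplicity $N$ is a compact oriented $G$-manifold $X$ with $\partial X=NY$, in which $G$ preserves the orientation and no $t\ne1$ fixes a component pointwise. It is \emph{branched} if $X\to X/G$ is a covering of manifolds branched along an oriented surface.
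\end{definition}

Let $S$ be a 2-dimensional component of the fixed point set of $t\ne1$ in a filling $X$. Its boundary lies in $J$, and its normal bundle there is $T$. Choose a nowhere zero section $u$ of $T|_{\partial S}$, and let $e(S,u)\in\Z$ be the obstruction to extending $u$ to a nowhere zero normal field on $S$. Since $X$ is oriented, this is defined even if $S$ is not orientable. Put
\[
e(S)=e(S,u)+\sum_{K\subset\partial S}\frac1{r_Kk}\deg\big(s/u^{\otimes r_Kk}:K\to\C^\times\big).
\]
Here the circles $K$ are oriented by the base, and $r_K$ is the ramification index along $K$. This number is independent of $u$. It changes sign with the orientation of $X$, and it is additive when fillings are glued along their boundaries. For $h=0$ it is the summand in Sato's local Euler number. For a component $\bar S$ of the branch locus of a branched filling, $e(\bar S)$ is defined in the same way using $\bar s$.

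\subsection{The fixed point formula}
Define $L(t,X)$ by \eqref{eq:L}, and put
\[
L_V(X)=\frac1{|G|}\sum_{t\ne1}\big(\chi_V(t)-\dim V\big)L(t,X).
\]
Let $Z$ be a closed oriented 4-manifold with an orientation-preserving $G$-action in which no $t\ne1$ fixes a component pointwise. The $G$-signature theorem \cite{AS,Gordon} states that $\Sign(t,Z)=L(t,Z)$ for $t\ne1$. With \eqref{eq:char} it gives
\begin{equation}\label{eq:closed}
\Sign_VZ=\dim V\Sign(Z/G)+L_V(Z).
\end{equation}

\begin{lemma}\label{lem:LV}
\begin{enumerate}
\item If $X$ is a branched filling and $x_{\bar S}\in G$ is the monodromy around a component $\bar S$ of the branch locus, then
\[
L_V(X)=-\sum_{\bar S}c_V(x_{\bar S})\,e(\bar S).
\]
\item If $c_V(x_i)=0$ for all $i$, then $L_V(X)$ is independent of the framing for every filling $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta=e^{2\pi\sqrt{-1}/r}$ and $0\le j<r$. Pairing $n$ with $r-n$, we find
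\[
\sum_{n=1}^{r-1}(1-\zeta^{jn})\cosec^2\frac{\pi n}{r}
=2\sum_{n=1}^{r-1}\big|1+\zeta^n+\dots+\zeta^{(j-1)n}\big|^2=2j(r-j).
\]
Hence, for $x\in G$ of order $r$,
\begin{equation}\label{eq:trig}
\sum_{n=1}^{r-1}\big(\chi_V(x^n)-\dim V\big)\cosec^2\frac{\pi n}{r}=-r^2c_V(x).
\end{equation}

Let $x=x_{\bar S}$ have order $r$. By \eqref{eq:trig}, each component $S$ above $\bar S$ contributes $-r^2c_V(x)e(S)/|G|$ to $L_V(X)$. The $r$-th power of its normal bundle is the pullback of the normal bundle of $\bar S$, so
\begin{equation}\label{eq:updown}
r\,e(S)=\deg(S\to\bar S)\,e(\bar S).
\end{equation}
These degrees add up to $|G|/r$, and the first assertion follows.

A change of framing changes each $e(S)$ by a sum of terms, one for each circle $K\subset\partial S$. By \eqref{eq:trig}, the term belonging to $K$ enters $L_V(X)$ with coefficient $-r_K^2c_V(x_i)/|G|$ for some $i$. This proves the second assertion.
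\end{proof}

\subsection{Existence of fillings}
\begin{lemma}\label{lem:fill}
Every $Y$ has a branched filling of multiplicity $|G|^2$.
\end{lemma}

\begin{proof}
Put $n=|G|$. Let $K$ be a component of $\bar J\subset\bar Y$, with tubular neighborhood $K\times D^2$. The covering over $K\times(D^2-0)$ is given by commuting elements $x,y\in G$, the monodromies of the meridian and the longitude. Let $P$ be a sphere with $n$ holes. Since $y^n=1$, the covering over $n$ copies of $K\times(D^2-0)$ extends to $P\times(D^2-0)$.

Attach $P\times D^2$ to $n\bar Y\times[0,1]$ along the $n$ copies of $K\times D^2\times\{1\}$, and do this for every $K$. The result carries a $G$-covering branched along the union of $n\bar J\times[0,1]$ and the surfaces $P\times\{0\}$. This covering is a cobordism from $nY$ to a free $G$-manifold $Y'$. The bordism group $\Omega_3(BG)\cong H_3(G;\Z)$ is annihilated by $n$. So $nY'$ bounds a free $G$-manifold, which we glue to $n$ copies of the cobordism.
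\end{proof}

\section{The Meyer function and the local signature}\label{sec:meyer}
For $h=1,2$, Meyer's function $\phi_h$ \cite{Meyer} is a rational invariant of $\Sigma_h$-bundles over closed oriented 1-manifolds. It is additive, changes sign with the orientation, and satisfies
\begin{equation}\label{eq:meyer}
\Sign\bar E=-\phi_h(\partial\bar E)
\end{equation}
for every $\Sigma_h$-bundle $\bar E$ over a compact oriented surface. This also holds for $h=0$, where both sides vanish.

Let $p$ be a $G$-covering. For $\varphi,\varphi'\in\M_G(p)$, remove three disks from $S^2$ and take the equivariant $p$-bundle with monodromies $\varphi$, $\varphi'$, $(\varphi\varphi')^{-1}$ around them. The \emph{Meyer cocycle} $\tau_V(\varphi,\varphi')$ is the value of $\Sign_V$ on this bundle. The cocycle $\tau$ on $\M(p)$ is defined in the same way with $\Sign$; it is the pullback of the usual one on the mapping class group of $\Sigma$. A \emph{Meyer function} for $\tau_V$ is a function $\phi$ with
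\[
\tau_V(\varphi,\varphi')=\phi(\varphi)+\phi(\varphi')-\phi(\varphi\varphi').
\]
We regard an invariant of bundles over a circle as a function of the monodromy.

\begin{theorem}\label{thm:phi}
Assume $(*)$. For a filling $X$ of $Y$ of multiplicity $N$, put
\begin{equation}\label{eq:phi}
\phi_V(Y)=\dim V\,\phi_h(\bar Y)+\frac1N\big(\dim V\Sign(X/G)+L_V(X)-\Sign_VX\big).
\end{equation}
This is a rational number which depends only on $Y$. Every equivariant $p$-bundle $E$ over a compact oriented surface satisfies
\begin{equation}\label{eq:bundle}
\Sign_VE=-\phi_V(\partial E).
\end{equation}
In particular, $\phi_V$ is a Meyer function for $\tau_V$ on $\M_G(p)$.
\end{theorem}

\begin{proof}
Let $X$ and $X'$ be fillings of multiplicities $N$ and $N'$. Apply \eqref{eq:closed} to $Z=N'X\cup(-NX')$. Each of its three terms is additive, so $X$ and $X'$ give the same value in \eqref{eq:phi}. When $h\ge2$, the framing is irrelevant by $(*)$ and Lemma \ref{lem:LV}(2). A branched filling exists by Lemma \ref{lem:fill}, and it gives a rational value by Lemma \ref{lem:LV}(1). It is clear from \eqref{eq:phi} that $\phi_V$ is additive and that $\phi_V(-Y)=-\phi_V(Y)$.

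Now use $E$ itself as a branched filling of $\partial E$. If $h\le1$, the framing of $\partial E$ extends over $E$ by Lemma \ref{lem:frame}, so every $e(\bar S)$ is zero. If $h\ge2$, every $c_V(x_{\bar S})$ is zero. In both cases $L_V(E)=0$ by Lemma \ref{lem:LV}(1). Also $\dim V(\phi_h(\partial\bar E)+\Sign\bar E)=0$, by \eqref{eq:meyer} if $h\le2$ and by $(*)$ if $h\ge3$. This proves \eqref{eq:bundle}. Applying it to a sphere with three holes gives the last assertion.
\end{proof}

\begin{proof}[Proof of the existence statements in Theorems \ref{thm:main} and \ref{thm:equiv}]
Let $f:E\to B$ be an equivariant fibration over a closed surface, and let $E_0$ be the complement of the interiors of the $E_l$. Since $\partial E_0=-\coprod_l\partial E_l$, Novikov additivity and \eqref{eq:bundle} give
\begin{equation}\label{eq:sum}
\Sign_VE=\sum_l\big(\Sign_VE_l+\phi_V(\partial E_l)\big).
\end{equation}
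Taking $X=E_l$ in \eqref{eq:phi} shows that the summand is $\sigma_V(f_l,E_l,\Delta_l)$.

Next let $p$ be an arbitrary covering with $h\le1$ or $(h,m)=(2,0)$. Take $\tilde p$ and $V=\C^d$ as in Lemma \ref{lem:order}. Then $(*)$ holds. Branched fillings for $\tilde p$ correspond to the coverings $X\to\bar X$ in Theorem \ref{thm:main}. A cycle of length $r$ in a permutation $x$ contributes $(r^2-1)/3r$ to $c_V(x)$. So Lemma \ref{lem:LV}(1) and \eqref{eq:updown} turn \eqref{eq:phi} into \eqref{eq:main}. Thus $\phi_p=\phi_V$ is well defined and is a Meyer function on $\M(p)$.

For a fibration of $p$, the part $E_0$ is a $p$-bundle. Applying \eqref{eq:bundle} to $\tilde E_0$ gives $\Sign E_0=\sum_l\phi_p(\partial E_l)$. Adding $\sum_l\Sign E_l$ gives \eqref{eq:loc}.
\end{proof}

\begin{remark}\label{rem:sato}
Let $p$ be regular with deck group $G$, and let $V=\C[G]$. For a branched filling, the same calculation turns \eqref{eq:phi} into \eqref{eq:main}. So $\phi_V=\phi_p$ on equivariant bundles, and $\sigma_V=\sigma_{\loc}$ on equivariant germs. For $h=0$ we obtain
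\[
\sigma_{\loc}(f,E,\Delta)=|G|\Sign(E/G)-\sum_{t\ne1}L(t,E),
\]
which is Sato's formula. Hence $\phi_V$ extends his Meyer function from $\M_{\mon}(p)$ to $\M_G(p)$. The hypothesis in \cite[\S5]{Sato} that these two groups coincide is not needed.
\end{remark}

We can also describe all local signatures.

\begin{proposition}\label{prop:all}
Let $\sigma$ be a real function of fiber germs which satisfies \eqref{eq:loc} for all fibrations of $p$ over $S^2$. Then $\sigma(f,E,\Delta)=\Sign E+\phi(\partial E)$ for a Meyer function $\phi$ on $\M(p)$. When $h\le1$ or $(h,m)=(2,0)$, the local signatures form an affine space over $\Hom(\M(p),\R)$.
\end{proposition}

\begin{proof}
Every $p$-bundle $\pi:Y\to S^1$ is the boundary of a germ. Indeed, $Y$ bounds a compact oriented 4-manifold. Map a collar $Y\times[0,1]$, with $Y\times\{1\}$ as the boundary, to the unit disk by $(y,u)\mapsto\beta(u)\pi(y)$, and map the rest to $0$. Here $\beta$ is smooth, $\beta=0$ on $[0,\frac12]$, $\beta'>0$ on $(\frac12,1]$, and $\beta(1)=1$.

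Two germs with inverse monodromies glue to a fibration over $S^2$. So their values of $\sigma-\Sign$ add up to zero. Hence $\sigma-\Sign$ is a function $\phi$ of the monodromy, with $\phi(\varphi^{-1})=-\phi(\varphi)$. Gluing three germs to a bundle over a sphere with three holes shows that $\phi$ is a Meyer function.

Two Meyer functions differ by a homomorphism. Conversely, a homomorphism to $\R$ sums to zero over the monodromies of the germs of a fibration over a closed surface. So it can be added to any local signature.
\end{proof}

\begin{remark}
Suppose that the structure group of a surface bundle commutes with an orientation-reversing diffeomorphism of the fiber. Then the total space has an orientation-reversing diffeomorphism, so its signature is zero. For finite groups which contain such an element, $\Sign E_l$ is therefore already a local signature.
\end{remark}

\section{Bundles with nonzero signature}\label{sec:neg}
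In this section $p$ is a $G$-covering with $h\ge2$. A bundle over a closed surface has no singular germs. So if its signature is nonzero, the signature does not localize.

Let $E$ be an equivariant $p$-bundle over a closed surface such that $\bar J$ consists of sections $\bar S_1,\dots,\bar S_m$ through $a_1,\dots,a_m$. By \eqref{eq:closed} and Lemma \ref{lem:LV}(1),
\begin{equation}\label{eq:global}
\Sign_VE=\dim V\Sign\bar E-\sum_{i=1}^mc_V(x_i)\,\bar S_i\cdot\bar S_i .
\end{equation}
Passing to a finite unbranched covering of the base multiplies the right side by the degree.

\begin{lemma}\label{lem:lift}
Let $\bar E\to B$ be a $\Sigma_h$-bundle with $m$ disjoint sections over a closed connected oriented surface. Its pullback to some finite unbranched covering of $B$ is the quotient of an equivariant $p$-bundle, branched along these sections.
\end{lemma}

\begin{proof}
It suffices to lift the monodromy to $\M_G(p)$, and we may assume that $B$ has positive genus. After a finite covering, the monodromy lies in the image of $\M_G(p)$. We then get an extension of $\pi_1B$ by the finite kernel $F$ of $\M_G(p)\to\M_h^m$, and we must split it.

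The centralizer of $F$ in this extension has finite index. It is a central extension of $\pi_1B'$ by the center $Z(F)$, for a finite covering $B'$ of $B$. Its class in $H^2(B';Z(F))\cong Z(F)$ vanishes on any connected covering of $B'$ of degree $|Z(F)|$.
\end{proof}

\begin{proposition}\label{prop:neg}
If $(*)$ fails, some equivariant $p$-bundle $E$ over a closed surface has $\Sign_VE\ne0$.
\end{proposition}

\begin{proof}
We use rational coefficients. Let $W\subset(\Sigma_h)^m$ be the space of ordered configurations of $m$ points. By duality, $H^1((\Sigma_h)^m,W)=0$, and $H^2((\Sigma_h)^m,W)$ has as a basis the classes of the diagonals $\Delta_{ij}$. In $H^2((\Sigma_h)^m)$, the class $\Delta_{ij}$ has a nonzero K\"unneth component in the product of the $i$-th and $j$-th copies of $H^1(\Sigma_h)$. The other diagonals have no such component. Neither do the classes $e_1,\dots,e_m$, where $e_l$ is the Euler class of $T\Sigma_h$ pulled back from the $l$-th factor. The exact sequence of the pair now shows that $e_1,\dots,e_m$ are linearly independent in $H^2(W)$, and that $H^1(W)=H^1(\Sigma_h)^{\oplus m}$.

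Suppose that some $c_V(x_i)$ is nonzero. Then $\sum_ic_V(x_i)e_i$ is nonzero on some closed oriented surface $B\to W$. The graphs of the $m$ components of this map are disjoint sections of $\bar E=B\times\Sigma_h$, with $\bar S_i\cdot\bar S_i=\langle e_i,[B]\rangle$. Since $\Sign\bar E=0$, the right side of \eqref{eq:global} is nonzero. Now apply Lemma \ref{lem:lift}.

Otherwise all $c_V(x_i)$ vanish, $h\ge3$ and $\dim V\ne0$. The signature class in $H^2(\M_h^0;\Q)$ is nonzero \cite{Meyer}. The pure mapping class group of $(\Sigma_h,A)$ is an extension of $\M_h^0$ by $\pi_1W$, and $H^1(W)$ has no nonzero $\M_h^0$-invariant vector. By the five-term exact sequence, the signature class stays nonzero on the pure mapping class group. So there is a bundle $\bar E$ with $m$ disjoint sections and $\Sign\bar E\ne0$. Lemma \ref{lem:lift} and \eqref{eq:global} finish the proof.
\end{proof}

This completes the proof of Theorem \ref{thm:equiv}.

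\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Suppose that $h\ge2$ and $(h,m)\ne(2,0)$. Take $\tilde p$ and $V=\C^d$ as in Lemma \ref{lem:order}. Then $c_V(x_i)>0$ for all $i$. We look for a holomorphic family $\bar E\to B$ with $m$ disjoint holomorphic sections for which the right side of \eqref{eq:global} is positive. Given one, Lemma \ref{lem:lift} provides the $p$-bundle, and the complex structure lifts to it because the branch locus is a smooth complex curve.

If $m=0$, then $h\ge3$. The moduli space of curves of genus $h$ contains a complete curve \cite[Chapter 2]{HM}. A finite covering of it carries a smooth family which is not isotrivial, and such a family has positive signature.

If $m\ge1$, we use a fiber product construction due to Gonz\'alez-D\'{\i}ez and Harvey \cite{GH}. Let $\pi:R\to R'$ be a double covering of an elliptic curve by a curve of genus $h$. Choose distinct points $u_1,\dots,u_m\in R'$. Let $B$ be the normalization of a component of the curve
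\[
\{(y_1,\dots,y_m)\in R^m\mid \pi(y_1)-u_1=\dots=\pi(y_m)-u_m\}.
\]
The maps $y_i:B\to R$ are nonconstant and have disjoint graphs $\bar S_i\subset B\times R$. We have $\Sign(B\times R)=0$ and $\bar S_i\cdot\bar S_i=(2-2h)\deg y_i<0$, as required.
\end{proof}

For regular $p$, the same proof with $V=\C[G]$ gives an equivariant example. Note also that a Meyer function forces all bundles over closed surfaces to have signature zero. By Proposition \ref{prop:all}, localization for fibrations of $p$ thus fails in these cases even if only the base $S^2$ is allowed.

\section{The comparison with Furuta's local signature}\label{sec:furuta}
Let $h=0$, and let $E\to B$ be a $p$-bundle. Choose a fiberwise complex structure on $\bar E$ which is standard on the disks around the branch points. Besides $\bar s$, there is a nowhere zero section of $\bar T^{\otimes m(m-1)}$ over $\bar E-\bar J$, namely
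\[
\bar s_0(z)=\bigotimes_{j\ne l}v(z;a_j,a_l),
\]
with $v$ as in \eqref{eq:vec}. Separating the $2(m-1)$ factors which involve $a_i$, we find that near $a_i$
\begin{equation}\label{eq:near}
\bar s_0(z)=(-1)^{m-1}\big(1+O(z-a_i)\big)\Big((z-a_i)\frac{\partial}{\partial z}\Big)^{\otimes2(m-1)}\otimes\bar s(a_i).
\end{equation}

A nowhere zero section of a power of a Hermitian line bundle determines a flat unitary connection, the one for which the normalized section is parallel. Thus $\bar s_0$ gives a flat connection $\nabla_0$ on $T$ over $E-J$. The section $s$ gives a flat connection $\nabla_1$ on $T$ over a tubular neighborhood of $J$. Put $\nabla=\rho\nabla_0+(1-\rho)\nabla_1$, where the cutoff function $\rho$ is $0$ near $J$ and $1$ outside a smaller tubular neighborhood.

The 1-form $\nabla_0-\nabla_1$ is closed. So the curvature of $\nabla$ is $d\rho\wedge(\nabla_0-\nabla_1)$, and its square is zero. If $B$ is a surface, the direct sum of $\nabla$ and a connection pulled back from $TB$ is therefore a connection on $TE$ whose Pontrjagin form $p_1$ vanishes.

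\begin{definition}
\emph{Furuta's local signature} of a germ $(f,E,\Delta)$ is $\frac13\int_Ep_1$, computed with any connection on $TE$ which has the above form near $\partial E$.
\end{definition}

Any two sets of choices, including homotopic choices of the sections, can be joined over $\partial E\times[0,1]$, where $p_1$ again vanishes. So the number is well defined. There is also no real freedom in $\bar s_0$. Two such multi-sections, defined naturally for all bundles of spheres with $m$ unordered points, differ by a class in the first rational cohomology of the braid group $B_m$ modulo its center. This cohomology group is zero.

\begin{proof}[Proof of Theorem \ref{thm:furuta}]
Let $Y$ be a $p$-bundle over a circle, and let $X$ be any compact oriented manifold with $\partial X=NY$. Near the boundary, give $TX\cong T\oplus\R^2$ the sum of $\nabla$ and the trivial connection. Extend it over $X$, and put
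\[
\phi^F(Y)=\frac1N\Big(\frac13\int_Xp_1-\Sign X\Big).
\]
This is independent of $X$ by the signature theorem and Novikov additivity. Furuta's local signature is $\Sign E+\phi^F(\partial E)$. So by Remark \ref{rem:sato} it suffices to prove that $\phi^F=\phi_p$.

The same construction, applied to $\bar T$, gives an invariant $\bar\phi^F$ of bundles of spheres with $m$ marked points. For such a bundle over a sphere with three holes, both $p_1$ and the signature vanish. Hence $\bar\phi^F$ is a homomorphism $\M_0^m\to\R$. The abelianization of $\M_0^m$ is finite, so $\bar\phi^F=0$. Now take $q:X\to\bar X$ as in Theorem \ref{thm:main}. We have just shown that $\frac13\int_{\bar X}p_1=\Sign\bar X$. By \eqref{eq:main}, it remains to prove that
\begin{equation}\label{eq:p1}
\int_Xp_1-d\int_{\bar X}p_1=-\sum_S(r_S^2-1)\,e(S).
\end{equation}

We first make a local calculation. Let $S$ be a compact oriented surface, and let $\nu\to S$ be a Hermitian line bundle with a unitary connection. Assume that near $\partial S$ this is the flat connection given by a framing. Its Euler form $\varepsilon$ then has integral $e(S)$. Let $\pi:U\to S$ be the disk bundle of $\nu$, so that $TU=\pi^*TS\oplus\pi^*\nu$. Off the zero section, let $u$ be the unit radial section of $\pi^*\nu$. The pullback connection satisfies $\nabla u=2\pi\sqrt{-1}\,\omega\otimes u$, where $\omega$ is the angular form and $d\omega=-\pi^*\varepsilon$. Replace it by the connection with
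\[
\nabla u=2\pi\sqrt{-1}\,\beta\,\omega\otimes u .
\]
Here $\beta$ is a function of the radius which equals $1$ near the zero section and a constant $\kappa$ near the edge of the disks. On $\pi^*TS$ use the pullback of a connection which is trivial near $\partial S$. We call the sum a \emph{model connection with constant $\kappa$}. For it,
\begin{equation}\label{eq:model}
\int_Up_1=\int_U\big(d(\beta\omega)\big)^2=-2\int_U\beta\,\pi^*\varepsilon\wedge d\beta\wedge\omega=(1-\kappa^2)\,e(S).
\end{equation}

By \eqref{eq:near}, we may deform $\bar s_0$ so that near $\bar J$ it is a constant multiple of $u^{\otimes2(m-1)}\otimes\bar s$. With a radial cutoff function, the connection near $\bar J\subset\bar Y$ is then a model connection with
\[
\kappa=1-\frac{2(m-1)}{m(m-1)}=1-\frac2m .
\]
Extend it to a model connection on a tubular neighborhood of each component $\bar S$ of the branch locus, and then arbitrarily over $\bar X$.

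Let $S$ be a component above $\bar S$, and put $r=r_S$. On a tubular neighborhood $U$ of $S$, the map $q$ is $z\mapsto z^{\otimes r}$. Give the normal bundle of $S$ the connection whose $r$-th power is pulled back from $\bar S$. Off $S$, the differential of $q$ respects the splittings of the tangent bundles, and we rescale it so that it is isometric in the normal direction. It sends radial vectors to radial vectors, and the angular form of $\bar S$ pulls back to $r\omega$. So near the edge of $U$, the pullback of the connection on $T\bar X$ is a model connection with constant $r\kappa$.

Use this pullback outside the neighborhoods $U$, and a model connection with constant $r\kappa$ inside each of them. On $\partial X$ the result has the required form. Only the neighborhoods $U$ contribute to the left side of \eqref{eq:p1}. The map $q|_U$ has degree $r\deg(S\to\bar S)$ onto its image. By \eqref{eq:model} and \eqref{eq:updown}, the contribution of $U$ is therefore
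\[
(1-r^2\kappa^2)\,e(S)-r^2(1-\kappa^2)\,e(S)=-(r^2-1)\,e(S).
\]
This proves \eqref{eq:p1}.
\end{proof}

\section{The values on pseudo-periodic monodromies}\label{sec:values}
Let $p$ be a $G$-covering and assume $(*)$. Let $\gamma\subset\Sigma_h-A$ be a simple closed curve, and let $x_\gamma\in G$ be the monodromy of $p$ along it. The element $\hat T_\gamma\in\M_G(p)$ covers the $r_\gamma$-th power of the Dehn twist along $\gamma$.

Suppose that $\varphi\in\M_G(p)$ is pseudo-periodic, that is, some power of its image in $\M_h^m$ is a product of Dehn twists along disjoint curves. Then a power of $\varphi$ has the same image as a product $\prod\hat T_\gamma^{-n_\gamma}$. Two elements with the same image have a common power, since the kernel is finite. So Proposition \ref{prop:values} applies to every pseudo-periodic $\varphi$.

Define $\ell(\gamma)$ and $\psi_i(\gamma)$ by the following table. In the first row, $j$ is the number of branch points on the side of $\gamma$ which does not contain $a_i$. For $h\ge3$ put $\ell=\psi_i=0$.
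\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c|c}
h&\gamma&\ell(\gamma)&\psi_i(\gamma)\\ \hline
0&\text{any}&0&j(j-1)/\big((m-1)(m-2)\big)\\
1&\text{bounds a disk }D&0&1\text{ if }a_i\in D,\ \ 0\text{ otherwise}\\
1&\text{nonseparating}&1/3&1/12\\
2&\text{bounds a disk}&0&0\\
2&\text{nonseparating}&2/5&0\\
2&\text{separates into two tori}&4/5&0
\end{array}
\]
Put
\begin{equation}\label{eq:w}
w_V(\gamma)=\dim V\,\ell(\gamma)+\sum_{i=1}^mc_V(x_i)\psi_i(\gamma)-c_V(x_\gamma).
\end{equation}
These numbers are topological counterparts of the boundary coefficients of the Hodge class on spaces of admissible covers \cite{KKZ,GK,JK}.

Collapse each component of $p^{-1}(\gamma)$ to a node, and smooth the nodes equivariantly by $uv=b$. This gives an equivariant germ $E_\gamma\to\Delta$ with monodromy $\hat T_\gamma^{-1}$.

\begin{lemma}\label{lem:node}
We have $\sigma_V(E_\gamma)=r_\gamma w_V(\gamma)-\dim V^{x_\gamma}$, where $V^{x_\gamma}$ is the subspace fixed by $x_\gamma$.
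\end{lemma}

\begin{proof}
Write $r=r_\gamma$ and $x=x_\gamma$. Let $\bar E_1$ be the Lefschetz germ of pointed surfaces of genus $h$ with the single vanishing cycle $\gamma$. Then $E_\gamma/G$ is the pullback of $\bar E_1$ under $b\mapsto b^r$. We evaluate the terms of the formula in Theorem \ref{thm:equiv} in turn.

\emph{The quotient.} We may assume $h\le2$, since otherwise $\dim V=0$. We have $\Sign\bar E_1+\phi_h(\partial\bar E_1)=\ell(\gamma)-1$. If $\gamma$ bounds a disk, this holds because $\bar E_1$ is a blow-up of a product. In the other cases these are Matsumoto's values $-2/3$, $-3/5$ and $-1/5$ \cite{Mat1,Mat2}. Resolving the singular point of $E_\gamma/G$ inserts a negative definite chain of $r-1$ spheres. The resolution is diffeomorphic to a Lefschetz fibration with $r$ singular fibers, each with vanishing cycle $\gamma$. Hence
\[
\Sign(E_\gamma/G)+\phi_h(\partial E_\gamma/G)=r(\ell(\gamma)-1)+r-1=r\ell(\gamma)-1.
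\]

\emph{The fixed surfaces.} They lie above the $m$ sections. We claim that they contribute $r\sum_ic_V(x_i)\psi_i(\gamma)$. For $h\ge2$ this holds because all $c_V(x_i)$ vanish. For $h\le1$, by the proof of Lemma \ref{lem:LV}(1), it suffices to show that the $i$-th section of $\bar E_1$ has relative normal Euler number $-\psi_i(\gamma)$. This number is $1/k$ times the order at $b=0$ of the framing $\bar s$.

Let $h=0$. Contract the component of the singular fiber which the $i$-th section does not meet. In the resulting product $\Delta\times\C\mathbf{P}^1$, the $j$ points on that component meet transversely at $b=0$. The vector \eqref{eq:vec} has a simple pole if both of its auxiliary points are among these $j$ points. Otherwise it is regular and nonzero. So $\bar s$ has order $-j(j-1)$.

Let $h=1$. If $\gamma$ is nonseparating, the fibers are $\C^\times/b^{\Z}$, and the discriminant has a simple zero with respect to $dz/z$. So $\bar s$ has order $-1$. If $\gamma$ bounds a disk $D$, then $\bar E_1$ is a product blown up at one point. The vector $\partial/\partial z$ has a simple pole along the sections through $D$, and is regular and nonzero along the others. So $\bar s$ has order $-12$ or $0$. This proves the claim.

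\emph{The nodes.} There are $|G|/r$ nodes. The stabilizer of each is generated by a conjugate of $x$, which acts as $(u,v)\mapsto(\zeta u,\zeta^{-1}v)$ with $\zeta=e^{2\pi\sqrt{-1}/r}$. By \eqref{eq:trig} and $\cot^2=\cosec^2-1$, the nodes contribute
\[
\frac1r\sum_{n=1}^{r-1}\big(\chi_V(x^n)-\dim V\big)\cot^2\frac{\pi n}{r}=-r\,c_V(x)+\dim V-\dim V^x .
\]
Adding the three contributions gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:values}]
Take the equivariant fibration $E$ over a disk which has, for each $\gamma$, $|n_\gamma|$ germs $E_\gamma$, with reversed orientation if $n_\gamma<0$. Its boundary monodromy is $\varphi^N$. By \eqref{eq:bundle} and Lemma \ref{lem:node},
\begin{equation}\label{eq:twist}
\phi_V(\varphi^N)=\sum_\gamma n_\gamma\big(r_\gamma w_V(\gamma)-\dim V^{x_\gamma}\big)-\Sign_VE.
\end{equation}

The manifold $E$ is obtained from $\Sigma\times D^2$ by attaching one 2-handle for each critical point. The attaching curves $c_j$ can be placed disjointly in one boundary fiber. Their framings relative to that fiber are $-\epsilon_j$, where $\epsilon_j$ is the sign of the corresponding $n_\gamma$. Give $H=\bigoplus_jH_1(c_j;\C)$ the nondegenerate Hermitian form $I(a,a)=-\sum_j\epsilon_j|a_j|^2$. As a $G$-module, $H$ is a sum of $|n_\gamma|$ copies of $\C[G/\langle x_\gamma\rangle]$ for each $\gamma$. So $\Sign_VI=-\sum_\gamma n_\gamma\dim V^{x_\gamma}$.

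The classes of the components of the fiber lie in the radical of the intersection form. Modulo these classes, $H_2(E;\C)$ is the kernel $H'$ of $H\to H_1(\Sigma;\C)$. An element of $H'$ is represented by cores of handles together with a chain in the boundary fiber. Pushing this chain to a nearby fiber shows that the intersection form is $I|_{H'}$.

The orthogonal complement of $H'$ is the image of the map $H_1(\Sigma;\C)\to H$ given by $u\mapsto\sum_j\epsilon_j(u\cdot c_j)c_j$. This map pulls $I$ back to $-Q$. The signatures of a nondegenerate form on a subspace and on its orthogonal complement add up to its signature. Therefore
\[
\Sign_VE=-\sum_\gamma n_\gamma\dim V^{x_\gamma}+\Sign_VQ .
\]
Substituting this in \eqref{eq:twist} gives $\phi_V(\varphi^N)=\sum_\gamma n_\gamma r_\gamma w_V(\gamma)-\Sign_VQ$. Finally, since $\phi_V$ is a Meyer function,
\[
N\phi_V(\varphi)=\phi_V(\varphi^N)+\sum_{k=1}^{N-1}\tau_V(\varphi,\varphi^k).\qedhere
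\]
\end{proof}

\begin{example}
Let $G=\Z/2$ and $V=\C[G]$, so that $c_V(x_i)=1/2$. If $h=0$, $m=2g+2$ and $\gamma$ encloses $2n+1$ branch points, Lemma \ref{lem:node} gives
\[
\sigma_{\loc}(E_\gamma)=\frac{4n(g-n)}{2g+1}-1.
\]
This is Endo's value \cite{Endo}. If $h=1$, $m=2g-2$ and $\gamma$ is nonseparating, it gives $(g-17)/12$ when $p^{-1}(\gamma)$ has two components, and $(g-5)/6$ when $p^{-1}(\gamma)$ is connected.
\end{example}

\begin{thebibliography}{99}
\bibitem{Atiyah} M. F. Atiyah, \emph{The signature of fibre-bundles}, in: Global Analysis, Univ. Tokyo Press, 1969, 73--84.
\bibitem{AS} M. F. Atiyah and I. M. Singer, \emph{The index of elliptic operators III}, Ann. of Math. 87 (1968), 546--604.
\bibitem{CMS} D. Calegari, N. Monden and M. Sato, \emph{On stable commutator length in hyperelliptic mapping class groups}, arXiv:1212.6117.
\bibitem{EE} C. J. Earle and J. Eells, \emph{A fibre bundle description of Teichm\"uller theory}, J. Differential Geom. 3 (1969), 19--43.
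\bibitem{ES} C. J. Earle and A. Schatz, \emph{Teichm\"uller theory for surfaces with boundary}, J. Differential Geom. 4 (1970), 169--185.
\bibitem{Endo} H. Endo, \emph{Meyer's signature cocycle and hyperelliptic fibrations}, Math. Ann. 316 (2000), 237--257.
\bibitem{En1} M. Enokizono, \emph{Slopes of fibered surfaces with a finite cyclic automorphism}, arXiv:1504.04106.
\bibitem{En2} M. Enokizono, \emph{Upper bounds on the slope of certain fibered surfaces}, arXiv:1604.06919.
\bibitem{Furuta} M. Furuta, \emph{Surface bundles and local signatures} (in Japanese), Proceedings of the Algebraic Geometry Symposium, 1999, 94--103.
\bibitem{GG} J.-M. Gambaudo and \'E. Ghys, \emph{Braids and signatures}, Bull. Soc. Math. France 133 (2005), 541--579.
\bibitem{GK} G. van der Geer and A. Kouvidakis, \emph{The Hodge bundle on Hurwitz spaces}, arXiv:1010.3335.
\bibitem{GH} G. Gonz\'alez-D\'{\i}ez and W. J. Harvey, \emph{On complete curves in moduli space I, II}, Math. Proc. Cambridge Philos. Soc. 110 (1991).
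\bibitem{Gordon} C. McA. Gordon, \emph{On the $G$-signature theorem in dimension four}, in: \`A la recherche de la topologie perdue, Progr. Math. 62, Birkh\"auser, 1986, 159--180.
\bibitem{HM} J. Harris and I. Morrison, \emph{Moduli of Curves}, Springer, 1998.
\bibitem{Hirz} F. Hirzebruch, \emph{The signature of ramified coverings}, in: Global Analysis, Univ. Tokyo Press, 1969, 253--265.
\bibitem{JK} T. J. Jarvis and T. Kimura, \emph{A representation-valued relative Riemann--Hurwitz theorem and the Hurwitz--Hodge bundle}, arXiv:0810.2488.
\bibitem{Kodaira} K. Kodaira, \emph{A certain type of irregular algebraic surfaces}, J. Analyse Math. 19 (1967), 207--215.
\bibitem{KKZ} A. Kokotov, D. Korotkin and P. Zograf, \emph{Isomonodromic tau function on the space of admissible covers}, Adv. Math. 227 (2011), 586--600.
\bibitem{Kuno} Y. Kuno, \emph{Meyer functions and the signatures of fibered 4-manifolds}, arXiv:1204.1701.
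\bibitem{Mat1} Y. Matsumoto, \emph{On 4-manifolds fibered by tori II}, Proc. Japan Acad. Ser. A 59 (1983), 100--103.
\bibitem{Mat2} Y. Matsumoto, \emph{Lefschetz fibrations of genus two: a topological approach}, in: Topology and Teichm\"uller Spaces, World Scientific, 1996, 123--148.
\bibitem{Meyer} W. Meyer, \emph{Die Signatur von Fl\"achenb\"undeln}, Math. Ann. 201 (1973), 239--264.
\bibitem{Sato} M. Sato, \emph{A local signature for fibrations with a finite group action}, arXiv:0912.1952.
\bibitem{Tsh} B. Tshishiku, \emph{Characteristic classes of fiberwise branched surface bundles via arithmetic}, arXiv:1606.07119.
\end{thebibliography}
\end{document}
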